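\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vv}{\varphi}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A short proof of the spectral data characterization\\
for the non-self-adjoint matrix Sturm--Liouville operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} N.~Bondarenko characterized the spectral data of non-self-adjoint matrix Sturm--Liouville operators on a finite interval by asymptotic formulas, a rank condition, and the unique solvability of the main equation of the method of spectral mappings. We give a short self-contained proof of this theorem. The operator in the main equation is a product of two factors, and the product in the opposite order is a Gelfand--Levitan operator. Necessity and sufficiency then rest on the same fact: a one-sided inverse of a Fredholm operator of index zero is two-sided. The self-adjoint characterization follows quickly.

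\bigskip

{\large\bf 1. Introduction and main results}\\

Let $Q(x)$ be an $m\times m$ matrix with complex-valued entries from $L_2(0,\pi)$, and let $h$, $H$ be complex $m\times m$ matrices. They define the boundary value problem $L=L(Q,h,H)$:
\begin{gather}
-y''+Q(x)y=\la y,\quad x\in(0,\pi),\label{eqv}\\
U(y):=y'(0)-hy(0)=0,\qquad V(y):=y'(\pi)+Hy(\pi)=0.\label{bc}
\end{gather}
Our subject is the description of all possible spectral data of such problems.

For $m=1$ and real coefficients, the answer goes back to I.M.~Gelfand and B.M.~Levitan \cite{GL51}; see the books \cite{Mar86,FY01}. Complex scalar potentials are treated in \cite{FY01,But07,AHM08}. For matrices, V.A.~Yurko \cite{Yur06} gave a reconstruction procedure by the method of spectral mappings. Self-adjoint spectral data were characterized, in different settings, by D.~Chelkak and E.~Korotyaev \cite{CK09}, by Ya.V.~Mykytyuk and N.S.~Trush \cite{MT10}, and by N.~Bondarenko \cite{Bond11,Bond19}. The non-self-adjoint characterization, Theorem~\ref{thm:1} below, is the main result of \cite{Bond19}, and we know of no other proof of it. The later works \cite{Bond21,Bond24,Bond25} also rely on spectral mappings, and \cite{Bond25} derives its characterization from \cite{Bond11,Bond19}.

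To state the theorem, denote by $\vv(x,\la)$ and $S(x,\la)$ the matrix solutions of \eqref{eqv} with $\vv(0)=S'(0)=I_m$, $\vv'(0)=h$, $S(0)=0$. Put $W(\la)=V(\vv)$. The eigenvalues of $L$ are the zeros of $\Delta(\la)=\det W(\la)$, counted with their orders. The {\it Weyl solution} $\Phi$ is the matrix solution with $U(\Phi)=I_m$, $V(\Phi)=0$, and $M(\la)=\Phi(0,\la)$ is the {\it Weyl matrix}. Thus
\begin{equation}\label{weyl}
\Phi=S+\vv M,\qquad M=-W^{-1}V(S).
\end{equation}
The {\it spectral data} $\Lambda=\{\la_{nq},\al_{nq}\}_{n\ge0,\,q=\overline{1,m}}$ consist of the eigenvalues, numbered according to \eqref{as1} below, and the {\it weight matrices} $\al_{nq}=\Res_{\la=\la_{nq}}M(\la)$. We write $L\in A(\om)$ if $h+H+\frac12\int_0^\pi Q\,dx=\om$. The subclass $A_{1,2}(\om)$ is defined by two more requirements.

\medskip
{\bf Assumption 1.} $M(\la)$ has only simple poles.

{\bf Assumption 2.} $\sup_{n,q}\|\al_{nq}\|<\infty$.

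\medskip
{\bf Inverse Problem 1.} Find $Q$, $h$ and $H$ from $\Lambda$.
\medskip

Let Sp be the class of all collections $\Lambda=\{\la_{nq},\al_{nq}\}$ of complex numbers and $m\times m$ matrices in which equal numbers carry equal matrices. For each distinct number, put $\al'_{nq}=\al_{nq}$ at one of its occurrences and $\al'_{nq}=0$ at the others. Given $\om=\mathrm{diag}\{\om_1,\dots,\om_m\}$, split the indices $1,\dots,m$ into the classes $J_1,\dots,J_p$ of equal $\om_q$. Let $I^{(s)}$ be the coordinate projection associated with $J_s$, and put
$$
\rho_{nq}=\sqrt{\la_{nq}},\qquad \al_n^{(s)}=\sum_{q\in J_s}\al'_{nq},\qquad \al_n=\sum_{q=1}^m\al'_{nq}.
$$
The symbol $\{\kappa_n\}$ stands for various nonnegative sequences from $l_2$. We need the following relations as $n\to\infty$:
\begin{align}
\rho_{nq}&=n+\frac{\om_q}{\pi n}+O(\kappa_n/n),\label{as1}\\
\al_n^{(s)}&=\tfrac2\pi I^{(s)}+O(\kappa_n),\label{as2}\\
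(I_m-I^{(s)})\al_{nq}&=O(\kappa_n),\quad q\in J_s,\label{as3}\\
\al_n&=\tfrac2\pi I_m+O(\kappa_n/n).\label{as4}
\end{align}

Take a model problem $\tilde L\in A_{1,2}(\om)$, for instance $L(\frac2\pi\om,0,0)$, and mark its objects with a tilde. For a function $a$ on the finite set $G_n=\{\rho_{nq},\tilde\rho_{nq}\colon q=\overline{1,m}\}$, let $\|a\|_n$ be the larger of its supremum norm and its Lipschitz constant. Let $B$ be the Banach space of sequences $\psi=\{\psi_n\}_{n\ge0}$ of functions $\psi_n\colon G_n\to\mathbb C^{m\times m}$ with finite norm $\sup_n\|\psi_n\|_n$. For $\rho\in G_n$, put $\tilde\psi_n(x)(\rho)=\tilde\vv(x,\rho^2)$ and
$$
(\psi\tilde R(x))_n(\rho)=\sum_{k=0}^\infty\sum_{l=1}^m\Bigl(\psi_k(\rho_{kl})\al'_{kl}\tilde D(x,\rho^2,\la_{kl})-\psi_k(\tilde\rho_{kl})\tilde\al'_{kl}\tilde D(x,\rho^2,\tilde\la_{kl})\Bigr).
$$
Here $\tilde D(x,\la,\mu)=\int_0^x\tilde\vv^*(t,\mu)\tilde\vv(t,\la)\,dt$, with $\tilde\vv^*$ defined under Notation below, and the operator is written to the right of its argument. The {\it main equation} is
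\begin{equation}\label{main}
\tilde\psi(x)=\psi(x)(I+\tilde R(x)).
\end{equation}

\begin{thm}[Bondarenko \cite{Bond19}]\label{thm:1}
Let $\om$ be diagonal. A collection $\Lambda\in\mathrm{Sp}$ is the spectral data of some $L\in A_{1,2}(\om)$ if and only if the following conditions hold.

(A) Relations \eqref{as1}--\eqref{as4} and Assumption~2 are satisfied.

(R) The rank of each $\al_{nq}$ equals the number of occurrences of $\la_{nq}$ in $\Lambda$.

(M) For every $x\in[0,\pi]$, equation \eqref{main} has exactly one solution in $B$.

In the necessity part, (M) holds for every model $\tilde L\in A_{1,2}(\om)$. In the sufficiency part, one model is enough.
\end{thm}

The problem $L$ is called self-adjoint if $Q$, $h$ and $H$ are Hermitian.

\begin{thm}[Bondarenko \cite{Bond19}]\label{thm:2}
Let $\om$ be real and diagonal. A collection $\Lambda\in\mathrm{Sp}$ is the spectral data of a self-adjoint $L\in A(\om)$ if and only if it satisfies \eqref{as1}--\eqref{as4}, (R), and the following conditions.

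(S) All $\la_{nq}$ are real, and all $\al_{nq}$ are Hermitian and nonnegative.

(E) Zero is the only entire row vector $\gamma(\la)=O(\exp(\pi|\mathrm{Im}\sqrt\la|))$ with $\gamma(\la_{nq})\al_{nq}=0$ for all $n,q$.
\end{thm}

The proof in \cite{Bond19} obtains \eqref{main} by contour integration, estimates and differentiates its solution, and builds $Q$, $\vv$ and $\Phi$ as series. To verify the boundary condition at $\pi$, it uses a dual main equation, the implication (M) $\Rightarrow$ (E), and completeness and basis lemmas. Our proof of Theorem~\ref{thm:1} never works with the solution of \eqref{main}. We write $\tilde R(x)$ as a product and interchange the factors. This turns (M) into a condition (G) on an integral operator which does not involve the model. An index argument shows that biorthogonality of the eigenfunctions is equivalent to a triangular factorization of this operator. One direction of the equivalence gives necessity, and the other gives sufficiency, including the boundary condition at $\pi$.

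Several ingredients are borrowed, although we prove them here. Lemmas~\ref{lem:rank}, \ref{lem:bi} and~\ref{lem:as} correspond to lemmas of \cite{Bond19}. The residue computation in Section~3 follows that paper, and Lemma~\ref{lem:br} condenses a regrouping of terms used there. Lemma~\ref{lem:GL} is the Gelfand--Levitan construction, viewed as a triangular factorization as in \cite{GK70,HM03,MT10}. Recovering $H$ from orthogonality is classical for $m=1$, and a Fourier-type link between the main equation and the Gelfand--Levitan equation is also known in the scalar theory; see \cite{FY01} for both methods. The index argument is the one behind Bari's theorem on quadratically close systems. In the self-adjoint case, vectors replace the weight matrices in \cite{Bond25} as well.

Sections~2 and~3 deal with the direct problem. Section~4 contains the index argument and the construction of $Q$ and $h$. In Section~5 we show that (M) is equivalent to (G). Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~6 and~7.

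\medskip
{\bf Notation.} We put $\rho=\sqrt\la$ with $\arg\rho\in(-\frac\pi2,\frac\pi2]$, $\tau=\mathrm{Im}\,\rho$, and $\mathcal H=L_2((0,\pi),\mathbb C^m)$. Matrices carry the operator norm. The transpose is denoted by $\top$ and the conjugate transpose by $\dagger$. A star marks the objects of the problem for rows
\begin{equation}\label{row}
-z''+zQ=\la z,\quad U^*(z):=z'(0)-z(0)h=0,\quad V^*(z):=z'(\pi)+z(\pi)H=0.
\end{equation}
That is, $\vv^*,S^*,\Phi^*,M^*$ are the transposes of $\vv,S,\Phi,M$ for $L(Q^\top,h^\top,H^\top)$.

Besides elementary complex analysis and Fredholm theory, we use the Paley--Wiener theorem: an even entire function of exponential type at most $a$, square integrable on $\mathbb R$, has the form $\int_0^aP(t)\cos\rho t\,dt$ with $P\in L_2(0,a)$.

\bigskip

{\large\bf 2. Properties of the spectral data}\\

The function $\vv$ is the unique continuous solution of the Volterra equation
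\begin{equation}\label{volt}
\vv(x,\la)=\cos\rho x\,I_m+\frac{\sin\rho x}{\rho}h+\int_0^x\frac{\sin\rho(x-t)}{\rho}Q(t)\vv(t,\la)\,dt,
\end{equation}
and $S$ solves the same equation with the free term $\rho^{-1}\sin\rho x\,I_m$. By Gronwall's inequality, as $|\rho|\to\infty$, uniformly in $x$,
\begin{gather}
\vv=\cos\rho x\,I_m+O(|\rho|^{-1}e^{|\tau|x}),\qquad S=\frac{\sin\rho x}{\rho}I_m+O(|\rho|^{-2}e^{|\tau|x}),\label{est}\\
W=-\rho\sin\rho\pi\,I_m+O(e^{|\tau|\pi}).\label{estW}
\end{gather}
In particular, $\Delta\not\equiv0$. If $-y''+Qy=\la y$ and $-z''+zQ=\mu z$, then $(z'y-zy')'=(\la-\mu)zy$. This gives Green's formula
\begin{equation}\label{green}
(\la-\mu)\int_0^\pi zy\,dx=V^*(z)y(\pi)-z(\pi)V(y)-U^*(z)y(0)+z(0)U(y).
\end{equation}

\begin{lem}\label{lem:rank}
Let Assumption~1 hold, $\la_0\in\mathbb C$, and $\al=\Res_{\la=\la_0}M(\la)$. Then $W(\la_0)\al=0$, and $\Delta$ vanishes at $\la_0$ exactly to the order $\rank\al$.
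\end{lem}

\begin{proof}
The first claim holds because $WM=-V(S)$ is entire. Let $\chi$ be the matrix solution of \eqref{eqv} with $\chi(\pi)=0$, $\chi'(\pi)=I_m$. Applying $V$ to $\chi=\vv\chi(0)+SU(\chi)$, we get
\begin{equation}\label{Winv}
W^{-1}=\chi(0)-MU(\chi),
\end{equation}
where $\chi(0)$ and $U(\chi)$ are entire in $\la$. Let $\Pi$ be a projection onto the range of $\al$, and put $E(\la)=(\la-\la_0)\Pi+I_m-\Pi$. Both $WE^{-1}$ and $EM$ are analytic at $\la_0$. By \eqref{Winv}, so is $EW^{-1}$, the inverse of $WE^{-1}$. Hence $\det(WE^{-1})=(\la-\la_0)^{-\rank\al}\Delta(\la)$ is analytic and nonzero at $\la_0$.
\end{proof}

Let $\Lambda\in\mathrm{Sp}$ satisfy (R). We abbreviate pairs $(n,q)$ by the letters $i,j$. For each distinct value $\la$ in $\Lambda$, with weight matrix $\al$, choose an orthonormal basis $\{u_j\colon\la_j=\la\}$ of the range of $\al$, and put $v_j=u_j^\dagger\al$. Then
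\begin{equation}\label{uv}
\al=\sum_{j\colon\la_j=\la}u_jv_j,
\end{equation}
and the rows $v_j$ in this sum are linearly independent. For any pair $(Q,h)$, related to $\Lambda$ or not, define
$$
y_j(x)=\vv(x,\la_j)u_j,\qquad z_j(x)=v_j\vv^*(x,\la_j).
$$
We always have $U(y_j)=0$ and $U^*(z_j)=0$. So, for any $H$, formula \eqref{green} shows that
\begin{equation}\label{coef}
V^*(z_i)=0\quad\Longrightarrow\quad\int_0^\pi z_i(x)\Phi(x,\la)\,dx=\frac{v_i}{\la-\la_i}.
\end{equation}

\begin{lem}\label{lem:bi}
If $\Lambda$ is the spectral data of a problem $L(Q,h,H)$ satisfying Assumption~1, then $\int_0^\pi z_iy_j\,dx=\delta_{ij}$.
\end{lem}

\begin{proof}
Formula \eqref{green} with $z=\Phi^*$, $y=\Phi$, $\mu=\la$ gives $M^*=M$. Hence $V^*(S^*)+MV^*(\vv^*)=0$. Taking the residue at $\la_i$ and multiplying by $u_i^\dagger$, we get $V^*(z_i)=0$. Now take the residue in \eqref{coef} at an eigenvalue $\la$. By \eqref{weyl} and \eqref{uv}, the sum $\sum_{j\colon\la_j=\la}\bigl(\int_0^\pi z_iy_j\,dx\bigr)v_j$ equals $v_i$ if $\la=\la_i$, and zero otherwise. The claim follows from the independence of the $v_j$.
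\end{proof}

\medskip

{\large\bf 3. Asymptotics}\\

All of \eqref{as1}--\eqref{as4} come from one expansion near $\rho=n$.

\begin{lem}\label{lem:loc}
Let $L\in A(\om)$ with an arbitrary matrix $\om$, and let $r>0$. There are matrices $\Omega_n=\om+O(\kappa_n)$ such that, for $\rho=n+\frac{\mu}{\pi n}$, uniformly in $|\mu|\le r$,
\begin{equation}\label{loc}
(-1)^{n+1}W=\mu I_m-\Omega_n+O(\kappa_n/n),\qquad(-1)^nV(S)=I_m+O(\kappa_n/n).
\end{equation}
\end{lem}

\begin{proof}
Substituting \eqref{est} into the derivative of \eqref{volt}, we obtain
$$
W+\rho\sin\rho\pi\,I_m-\om\cos\rho\pi=\frac12\int_0^\pi Q(t)\cos\rho(\pi-2t)\,dt+O(|\rho|^{-1}e^{|\tau|\pi}).
$$
By the Paley--Wiener theorem, this function equals $\int_0^\pi P(t)\cos\rho t\,dt$ with $P\in L_2$. For our values of $\rho$,
\begin{gather*}
(-1)^n\rho\sin\rho\pi=\mu+O(n^{-2}),\qquad(-1)^n\cos\rho\pi=1+O(n^{-2}),\\
\cos\rho t=\cos nt-\frac{\mu t}{\pi n}\sin nt+O(n^{-2}).
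\end{gather*}
Bessel's inequality for $P(t)$ and $tP(t)$ now gives the first formula, with
$$
\Omega_n=\om+(-1)^n\int_0^\pi P(t)\cos nt\,dt.
$$
The same substitution for $S$ gives $(-1)^nV(S)=I_m+\frac1{2n}\int_0^\pi Q(t)\sin2nt\,dt+O(n^{-2})$, which implies the second formula.
\end{proof}

\begin{lem}\label{lem:as}
Let $\om$ be diagonal, and let $L\in A(\om)$ satisfy Assumption~1. Then the eigenvalues can be numbered so that \eqref{as1}, \eqref{as2} and \eqref{as4} hold. Under Assumption~2, relation \eqref{as3} holds too.
\end{lem}

\begin{proof}
By \eqref{estW}, $W=-\rho\sin\rho\pi\,(I_m+O(1/n))$ for $|\rho|=n+\frac12$. By Rouch\'e's theorem, $\Delta$ has $m(n+1)$ zeros in $|\la|<(n+\frac12)^2$ for large $n$. Fix $r>\|\om\|$. By \eqref{loc}, $\det((-1)^{n+1}W)\to\prod_q(\mu-\om_q)$ uniformly in $|\mu|\le r$. So this disk contains $m$ zeros $\mu_{nq}\to\om_q$, and they account for all the eigenvalues with $n-\frac12<|\rho|<n+\frac12$. At $\mu=\mu_{nq}$, the diagonal matrix $\mu I_m-\om$ is within $O(\kappa_n)$ of a singular one, so one of its diagonal entries is $O(\kappa_n)$. Since $\mu_{nq}\to\om_q$, this forces $\mu_{nq}=\om_q+O(\kappa_n)$, which is \eqref{as1}.

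On any fixed circle in $|\mu|\le r$ that avoids the points $\om_q$, relations \eqref{weyl} and \eqref{loc} give
$$
M(\la)\,d\la=\frac2\pi\Bigl((\mu I_m-\Omega_n)^{-1}+O(\kappa_n/n)\Bigr)d\mu.
$$
For large $n$, the circle $|\mu|=r$ encloses the spectrum of $\Omega_n$, so the residues of $(\mu I_m-\Omega_n)^{-1}$ inside it add up to $I_m$. This proves \eqref{as4}. On a small circle around $\om_q$, $q\in J_s$, we have $(\mu I_m-\Omega_n)^{-1}=(\mu I_m-\om)^{-1}+O(\kappa_n)$, and integration gives \eqref{as2}. Finally, $W(\la_{nq})\al_{nq}=0$. Together with \eqref{loc} and Assumption~2, this gives $(\om_qI_m-\om)\al_{nq}=O(\kappa_n)$, and hence \eqref{as3}.
\end{proof}

\medskip

{\large\bf 4. Solution of Inverse Problem 1}\\

Call a Hilbert--Schmidt operator on $\mathcal H$ {\it lower} if its kernel $K(x,t)$ vanishes for $t>x$, and {\it upper} if it vanishes for $t<x$. Each of these classes is an algebra of Volterra operators, and only the zero operator belongs to both. For an operator $A$ on $\mathcal H$, let $A_x$ be its compression to $L_2((0,x),\mathbb C^m)$.

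Take any pair $(Q,h)$. By \eqref{est} and the Paley--Wiener theorem,
\begin{equation}\label{trans}
\begin{aligned}
\vv(x,\la)&=\cos\rho x\,I_m+\int_0^xK(x,t)\cos\rho t\,dt,\\
\vv^*(x,\la)&=\cos\rho x\,I_m+\int_0^xK^*(t,x)\cos\rho t\,dt.
\end{aligned}
\end{equation}
The kernels are square integrable on their triangles, by Plancherel's theorem and the uniformity of \eqref{est}. So $K$ is lower and $K^*$ is upper. We call $T=I+K$ and $T^*=I+K^*$ the {\it transformation operators} of $(Q,h)$. By triangularity, for every bounded $A$,
\begin{equation}\label{compr}
(TAT^*)_x=T_xA_xT^*_x,\quad\text{and $T_x$, $T^*_x$ are invertible.}
\end{equation}

For the rest of this section, let $\Lambda\in\mathrm{Sp}$ satisfy (A) and (R). Then the vectors $u_j$, $v_j$ are bounded. Also, for large $n$, the value $\la_{nq}$ can be repeated only with the same first index. Put $a_0=\frac1\pi$, $a_n=\frac2\pi$ for $n\ge1$, and
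\begin{equation}\label{defF}
f(t)=\sum_{n=0}^\infty\Bigl(\sum_{q=1}^m\al'_{nq}\cos\rho_{nq}t-a_n\cos nt\,I_m\Bigr),\qquad F(x,t)=\frac{f(x+t)+f(x-t)}2.
\end{equation}
Let $F$ also denote the operator on $\mathcal H$ with this kernel. Define $Y_0\colon l_2\to\mathcal H$ and $Z_0\colon\mathcal H\to l_2$ by
$$
Y_0c=\sum_jc_ju_j\cos\rho_jx,\qquad(Z_0g)_j=\int_0^\pi v_jg(t)\cos\rho_jt\,dt.
$$

\begin{lem}\label{lem:F}
(i) The matrices $\mathbf u_n=[u_{n1},\dots,u_{nm}]$ have uniformly bounded inverses for large $n$. The operators $Y_0$, $Z_0$ are bounded, and $Y_0$ is Fredholm of index zero.

(ii) The series \eqref{defF} converges in $L_2(-2\pi,2\pi)$ to an even function $f\in W_2^1(-2\pi,2\pi)$, and $Y_0Z_0=I+F$.
\end{lem}

\begin{proof}
(i) Let $\mathbf v_n$ be the matrix with the rows $v_{nq}$. For large $n$ we have $\mathbf u_n\mathbf v_n=\al_n\to\frac2\pi I_m$, so $\mathbf u_n^{-1}=\mathbf v_n\al_n^{-1}$ is bounded. Hence the map $c\mapsto\sum c_{nq}u_{nq}\cos nx$ becomes an isomorphism after finitely many $\mathbf u_n$ are replaced by $I_m$. It differs from $Y_0$ by a Hilbert--Schmidt operator, because $\cos\rho_{nq}x-\cos nx=O(1/n)$. The same comparison shows that $Z_0$ is bounded.

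(ii) Put $d_{nq}=\rho_{nq}-n=O(1/n)$. By Taylor's formula,
$$
\cos\rho_{nq}t=\cos nt-d_{nq}t\sin nt-\tfrac12d_{nq}^2t^2\cos nt+O(n^{-2})\quad\text{in }C^1[0,2\pi].
$$
By (A),
$$
\sum_q\al'_{nq}=\frac2\pi I_m+O\Bigl(\frac{\kappa_n}n\Bigr),\quad
\sum_qd_{nq}\al'_{nq}=\frac{2\om}{\pi^2n}+O\Bigl(\frac{\kappa_n}n\Bigr),\quad
\sum_qd_{nq}^2\al'_{nq}=O(n^{-2}).
$$
A trigonometric series with coefficients $O(\kappa_n/n)$ converges in $W_2^1(0,2\pi)$. So, up to a series convergent in this space, the series for $f$ is
$$
-\frac{2\om t}{\pi^2}\sum_{n\ge1}\frac{\sin nt}n=-\frac{\om\,t(\pi-t)}{\pi^2}\quad\text{in }L_2(0,2\pi).
$$
As all the terms in \eqref{defF} are even, the claim about $f$ follows. Therefore the kernels
$$
\sum_{n\le N}\Bigl(\sum_q\al'_{nq}\cos\rho_{nq}x\cos\rho_{nq}t-a_n\cos nx\cos nt\,I_m\Bigr)
$$
tend to $F(x,t)$ in $L_2$. By \eqref{uv}, the corresponding operators tend strongly to $Y_0Z_0-I$.
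\end{proof}

The next lemma serves both directions of Theorem~\ref{thm:1}.

\begin{lem}\label{lem:key}
For any pair $(Q,h)$, the following statements are equivalent:

(i) $\int_0^\pi z_iy_j\,dx=\delta_{ij}$ for all $i,j$;

(ii) $g=\sum_jy_j\int_0^\pi z_jg\,dx$ for all $g\in\mathcal H$;

(iii) $T(I+F)T^*=I$.
\end{lem}

\begin{proof}
Put $Y=TY_0$ and $Z=Z_0T^*$. By \eqref{trans}, $Yc=\sum c_jy_j$ and $(Zg)_j=\int_0^\pi z_jg\,dx$. So (i) means $ZY=I$, while each of (ii) and (iii) means $YZ=I$. Since $Y$ is Fredholm of index zero, either identity makes $Y$ invertible and implies the other.
\end{proof}

We introduce the following condition on $\Lambda$, named after Gelfand and Levitan.

\medskip
{\it (G) The operator $I+F_x$ is invertible for every $x\in(0,\pi]$.}

\begin{lem}\label{lem:GL}
Condition (G) holds if and only if $T(I+F)T^*=I$ for some pair $(Q,h)$ with $Q\in L_2$.
\end{lem}

\begin{proof}
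The ``if'' part follows from \eqref{compr}. Assume (G).

1. Consider the equation
\begin{equation}\label{GL}
K(x,t)+F(x,t)+\int_0^xK(x,s)F(s,t)\,ds=0,\quad 0\le t\le x.
\end{equation}
Its operator, acting on the rows of $K(x,\cdot)$, is the transpose of $I+F_x$. The substitution $t=x\theta$, $s=x\sigma$ gives an equation in $C[0,1]$ with the kernel $xF(x\sigma,x\theta)$. Its operator is invertible for all $x\in[0,\pi]$, by (G) and the Fredholm alternative, and is norm continuous in $(x,f)$. Hence, for all even functions sufficiently close to $f$ in $W_2^1$, the inverses exist and are bounded by a constant independent of $x$ and of the function. Moreover, $K$ is continuous and depends continuously on $f$ in the uniform norm. We use \eqref{GL} to extend $K$ to the square $[0,\pi]^2$. If $f$ is a polynomial, the rescaled equation depends smoothly on $x$, so $K$ is smooth on the square.

Put $(Tg)(x)=g(x)+\int_0^xK(x,s)g(s)\,ds$ and $\vv=T(\cos\rho x\,I_m)$. We claim that
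\begin{equation}\label{rec}
K(x,x)=h+\frac12\int_0^xQ(t)\,dt
\end{equation}
for some $h$ and $Q\in L_2$, and that $\vv$ satisfies \eqref{volt} with this pair.

2. Let $f$ be an even polynomial. Define $Q$, $h$ by \eqref{rec}, and put $\Box K=\partial_x^2K-\partial_t^2K$. Since $\partial_tF(x,0)=0$, equation \eqref{GL} gives $\partial_tK(x,0)=0$. For smooth $g$ with $g'(0)=0$, differentiation and two integrations by parts then yield
\begin{equation}\label{comm}
(Tg)''(x)-(Tg'')(x)=Q(x)g(x)+\int_0^x\Box K(x,s)g(s)\,ds.
\end{equation}
First take $g=F(\cdot,t)$. Then $g'(0)=0$ and $g''=\partial_t^2F(\cdot,t)$. By \eqref{GL}, $Tg=-K(\cdot,t)$, so the left-hand side of \eqref{comm} is $-\Box K(x,t)$. Thus $\Box K-Q(x)K$ solves the homogeneous version of \eqref{GL}, and $\Box K=Q(x)K$. Next take $g=\cos\rho x\,I_m$. Then \eqref{comm} reads $\vv''+\la\vv=Q\vv$. Also $\vv(0)=I_m$ and $\vv'(0)=K(0,0)=h$, so the claim holds.

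3. In general, approximate $f$ in $W_2^1$ by even polynomials $f_\nu$. By step~1, $K_\nu\to K$ uniformly, and so $\vv_\nu\to\vv$ uniformly in $x$ for each $\la$. Put $N_\nu=K_\nu+F_\nu$. Differentiating \eqref{GL} and omitting the index $\nu$, we get
\begin{gather*}
\partial_tN(x,t)=-\int_0^xK(x,s)\,\partial_tF(s,t)\,ds,\\
\partial_xN(x,t)+\int_0^x\partial_xN(x,s)F(s,t)\,ds=\int_0^x\partial_xF(x,s)F(s,t)\,ds-K(x,x)F(x,t).
\end{gather*}
Both right-hand sides are bounded uniformly in $x,t,\nu$. By step~1, so are both derivatives of $N_\nu$ for $t\le x$. Hence the functions
$$
Q_\nu(x)=2\frac d{dx}N_\nu(x,x)-2f_\nu'(2x)
$$
are bounded in $L_2$, and a subsequence converges weakly to some $Q$. Passing to the limit in \eqref{rec} and \eqref{volt} proves the claim. So $T$ is the first transformation operator of $(Q,h)$.

4. Since $F(x,t)=F(t,x)$, replacing $f$ by $f^\top$ transposes the operators $F_x$ and preserves (G). Apply steps 1--3 to $f^\top$ and transpose the result. We obtain a kernel $K^*$ with
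\begin{equation}\label{GL*}
K^*(t,x)+F(t,x)+\int_0^xF(t,s)K^*(s,x)\,ds=0,\quad0\le t\le x.
\end{equation}
Multiply \eqref{GL} by $K^*(t,x)$ on the right and \eqref{GL*} by $K(x,t)$ on the left, integrate over $t\in(0,x)$, and subtract. This gives
$$
\int_0^xF(x,t)K^*(t,x)\,dt=\int_0^xK(x,t)F(t,x)\,dt.
$$
Comparing \eqref{GL} and \eqref{GL*} at $t=x$, we see that $K^*(x,x)=K(x,x)$. So $f^\top$ produces the pair $(Q^\top,h^\top)$, and $T^*=I+K^*$ is the second transformation operator of $(Q,h)$.

Equation \eqref{GL} says that $T(I+F)-I$ is upper, and \eqref{GL*} says that $(I+F)T^*-I$ is lower. Hence $T(I+F)T^*-I$ is both upper and lower, so it is zero.
\end{proof}

\medskip

{\large\bf 5. Conditions (M) and (G)}\\

Let $\Lambda\in\mathrm{Sp}$ satisfy (A) and (R), and let $\tilde L\in A_{1,2}(\om)$ be any model. Its spectral data $\tilde\Lambda$ also satisfy (A) and (R), by Lemmas~\ref{lem:rank} and~\ref{lem:as}. For matrix functions $a$, $b$ on $G_n$, put
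$$
[a,b]_n=\sum_{q=1}^m\Bigl(a(\rho_{nq})\al'_{nq}b(\rho_{nq})-a(\tilde\rho_{nq})\tilde\al'_{nq}b(\tilde\rho_{nq})\Bigr).
$$

\begin{lem}\label{lem:br}
There is a summable sequence $\{\xi_n\}$ such that $\|[a,b]_n\|\le\xi_n\|a\|_n\|b\|_n$ for all $a,b$.
\end{lem}

\begin{proof}
Let $w$ be a scalar function on $G_n$ with $\|w\|_n\le1$, and let $w_s$ be its value at one of the points $\rho_{nq}$, $q\in J_s$. By \eqref{as1}, both $w(\rho_{nq})$ and $w(\tilde\rho_{nq})$ equal $w_s+O(\kappa_n/n)$ for $q\in J_s$, and $w_s-w_1=O(1/n)$. So (A) gives, uniformly in $w$,
$$
[wI_m,I_m]_n=w_1(\al_n-\tilde\al_n)+\sum_{s=1}^p(w_s-w_1)(\al_n^{(s)}-\tilde\al_n^{(s)})+O(\kappa_n/n)=O(\kappa_n/n).
$$
Each entry of $[a,b]_n$ is a sum of $m^2$ entries of matrices $[wI_m,I_m]_n$, where $w$ is an entry of $a$ times an entry of $b$. For such $w$ we have $\|w\|_n\le2\|a\|_n\|b\|_n$. Since $\sum\kappa_n/n<\infty$, the lemma follows.
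\end{proof}

\begin{lem}\label{lem:MG}
Let $x\in(0,\pi]$. The operator $\tilde R(x)$ is bounded on $B$, and \eqref{main} is uniquely solvable if and only if $I+F_x$ is invertible. Consequently, (M) is equivalent to (G) for every model.
\end{lem}

\begin{proof}
Define $\tilde\psi^*(t)$ in the same way as $\tilde\psi(t)$, with $\tilde\vv^*$ in place of $\tilde\vv$. All the sets $G_n$ lie in one horizontal strip. By \eqref{est} and Cauchy's inequality, $\tilde\vv(t,\rho^2)$, $\tilde\vv^*(t,\rho^2)$ and their $\rho$-derivatives are bounded there. So $\tilde\psi(t)$ and $\tilde\psi^*(t)$ are bounded in $B$ uniformly in $t$. Put $X=L_2((0,x),\mathbb C^{m\times m})$. By Lemma~\ref{lem:br}, the formulas
$$
(\psi\mathcal A)(t)=\sum_{k=0}^\infty[\psi_k,\tilde\psi^*_k(t)]_k,\qquad(g\mathcal B)_n=\int_0^xg(t)\tilde\psi_n(t)\,dt
$$
define bounded operators $\mathcal A\colon B\to X$ and $\mathcal B\colon X\to B$, and the series converges uniformly. Termwise integration gives
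$$
\tilde R(x)=\mathcal A\mathcal B,\qquad(g\mathcal B\mathcal A)(t)=\int_0^xg(s)\mathcal F(s,t)\,ds,\qquad\mathcal F(s,t):=\sum_{k=0}^\infty[\tilde\psi_k(s),\tilde\psi_k^*(t)]_k,
$$
where the last series also converges uniformly.

Let us identify the operator $\mathcal F$ on $\mathcal H$ with this kernel. The operators with the kernels
$$
\sum_{k\le N}\sum_{l=1}^m\tilde\vv(s,\la_{kl})\al'_{kl}\tilde\vv^*(t,\la_{kl})
$$
tend strongly to $\tilde TY_0Z_0\tilde T^*=\tilde T(I+F)\tilde T^*$. With $\tilde\Lambda$ in place of $\Lambda$, they tend strongly to $I$, by Lemmas~\ref{lem:bi} and~\ref{lem:key} for $\tilde L$. Hence $I+\mathcal F=\tilde T(I+F)\tilde T^*$. By \eqref{compr}, $I+\mathcal B\mathcal A$ acts on each row of $g$ as the transpose of $\tilde T_x(I+F_x)\tilde T_x^*$. So it is invertible exactly when $I+F_x$ is.

If $I+\mathcal B\mathcal A$ is invertible, then $I+\mathcal A\mathcal B$ has the inverse $I-\mathcal A(I+\mathcal B\mathcal A)^{-1}\mathcal B$. If it is not, the Fredholm alternative gives $g\ne0$ with $g=-g\mathcal B\mathcal A$. Then $g\mathcal B\ne0$ and $g\mathcal B(I+\mathcal A\mathcal B)=0$, so \eqref{main} cannot have exactly one solution. The point $x=0$ imposes no condition, because $\tilde R(0)=0$.
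\end{proof}

\medskip

{\large\bf 6. Proof of Theorem 1}\\

{\it Necessity.} Let $\Lambda$ be the spectral data of $L\in A_{1,2}(\om)$. Lemmas~\ref{lem:rank} and~\ref{lem:as} give (R) and (A). Lemmas~\ref{lem:bi} and~\ref{lem:key} give $T(I+F)T^*=I$, and (G) follows by \eqref{compr}. By Lemma~\ref{lem:MG}, (M) holds for every model.

\medskip

{\it Sufficiency.} Let $\Lambda\in\mathrm{Sp}$ satisfy (A), (R), and (M) for one model. Lemmas~\ref{lem:MG} and~\ref{lem:GL} provide a pair $(Q,h)$ for which all three statements of Lemma~\ref{lem:key} hold.

Put $\mathbf y=[y_{n1},\dots,y_{nm}]$. By \eqref{as1} and \eqref{est}, $\mathbf y(\pi)=(-1)^n\mathbf u_n+O(1/n)$. By Lemma~\ref{lem:F}(i), we can fix $n$ for which this matrix is invertible. Define
$$
H=-\mathbf y'(\pi)\mathbf y(\pi)^{-1},\qquad L=L(Q,h,H).
$$
Then $V(y_{nq})=0$ for this $n$ and all $q$. By \eqref{green} and biorthogonality,
$$
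V^*(z_i)y_{nq}(\pi)=(\la_{nq}-\la_i)\int_0^\pi z_iy_{nq}\,dx=0,\quad q=\overline{1,m}.
$$
Hence $V^*(z_i)=0$ for every $i$. Now Lemma~\ref{lem:key}(ii) and \eqref{coef} give the expansion of the Weyl solution of $L$:
$$
\Phi(x,\la)=\sum_j\frac{y_j(x)v_j}{\la-\la_j}.
$$
The numerators are bounded. So, by \eqref{as1}, the series converges uniformly in $x$ and locally uniformly in $\la\notin\{\la_j\}$. Putting $x=0$, we obtain
$$
M(\la)=\sum_j\frac{u_jv_j}{\la-\la_j}.
$$
By \eqref{uv}, the poles of $M$ are exactly the points $\la_{nq}$; they are simple and have the residues $\al_{nq}$. By Lemma~\ref{lem:rank} and (R), the zeros of $\Delta$ are the same points, with the prescribed multiplicities. So $L$ has the spectral data $\Lambda$ and satisfies Assumptions~1 and~2.

It remains to show that $\hat\om:=h+H+\frac12\int_0^\pi Q\,dx$ equals $\om$. We have $W(\la_{nq})\al'_{nq}=0$ and $\pi n(\rho_{nq}-n)\to\om_q$ as $n\to\infty$. Lemma~\ref{lem:loc}, applied with $\hat\om$, gives $(\om_qI_m-\hat\om)\al'_{nq}\to0$. Summing over $q\in J_s$ and using \eqref{as2}, we get $(\om-\hat\om)I^{(s)}=0$ for every $s$. Thus $\hat\om=\om$. \hfill$\square$

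\medskip

The proof is constructive. One forms $F$ by \eqref{defF}, solves \eqref{GL}, and puts
\begin{equation}\label{alg}
Q(x)=2\frac d{dx}K(x,x),\qquad h=K(0,0),\qquad H=\om-K(\pi,\pi).
\end{equation}

\medskip

{\large\bf 7. The self-adjoint case}\\

We now derive Theorem~\ref{thm:2}. Under (S), we have $0\le\al'_{nq}\le\al_n$, so Assumption~2 follows from \eqref{as4}.

\medskip

{\it Necessity.} Let $L\in A(\om)$ be self-adjoint. Formula \eqref{green} with $y=\Phi$, $z=\Phi^\dagger$ gives
$$
M^\dagger-M=(\la-\bar\la)\int_0^\pi\Phi^\dagger\Phi\,dx.
$$
So $\mathrm{Im}(a^\dagger M(\la)a)\cdot\mathrm{Im}\,\la\le0$ for every $a\in\mathbb C^m$. A meromorphic function with this sign property has only real simple poles, with positive residues. By polarization and Lemma~\ref{lem:rank}, we obtain Assumption~1, (R) and (S). Lemma~\ref{lem:as} gives \eqref{as1}, \eqref{as2}, \eqref{as4}, hence Assumption~2, and then \eqref{as3}.

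If $\gamma$ is as in (E), then $\gamma M$ is entire, and by \eqref{Winv} so is $\gamma W^{-1}$. By \eqref{estW}, the latter function is $O(1/n)$ on the circles $|\la|=(n+\frac12)^2$. By the maximum principle it vanishes, so $\gamma\equiv0$.

\medskip

{\it Sufficiency.} For $g\in\mathcal H$, put $\gamma(\la)=\int_0^\pi g^\dagger(x)\cos\rho x\,dx$. The functions $\cos\rho_{nq}x$ are real, so Lemma~\ref{lem:F}(ii) gives
$$
\int_0^\pi g^\dagger\,(I+F)g\,dx=\sum_{n,q}\gamma(\la_{nq})\al'_{nq}\gamma(\la_{nq})^\dagger.
$$
By (S) and (E), this sum is positive unless $\gamma\equiv0$, that is, unless $g=0$. Hence every $I+F_x$ is injective, and (G) holds by the Fredholm alternative. Lemma~\ref{lem:MG} and Section~6 give a problem $L\in A(\om)$ with the spectral data $\Lambda$. Since $f=f^\dagger$, the conjugate transpose of \eqref{GL} is \eqref{GL*}. Therefore $K(x,x)^\dagger=K^*(x,x)=K(x,x)$, and $Q$, $h$, $H$ are Hermitian by \eqref{alg}. \hfill$\square$

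\end{document}
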